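# Native Banach spaces for splines by one transposition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Unser and Fageot construct the native Banach space of a spline-admissible operator as the dual of a completion of test functions. We prove their structure theorem, for both the native space and its predual, from one identity and its transpose. The proof also shows that two of their assertions hold exactly when a certain sum of distribution spaces is direct. A constant-coefficient example on $L_2(\mathbb R^5)$ shows that their hypotheses do not imply this. Discarding part of the null space restores all the conclusions without any added hypothesis.

## 1. Previous results and what is new

The main result of Unser and Fageot [1, Theorems 3 and 4] describes the native space $X_L'$ of an operator $L$, and its predual $X_L$, for a general Banach space $X$ of distributions. Their proof completes a direct sum, extends several operators along Cauchy sequences, identifies the extensions by Schwartz's kernel theorem, and then dualizes. It rests on preparatory propositions and two appendices. I know of no other proof at this level of generality.

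The closest results are the following.

- Unser, Fageot and Ward [2] treat shift-invariant $L$ and $X=C_0$, using a right inverse built from a Green's function.
- Neumayer and Unser [3, §4] transport a Banach space and its dual along a homeomorphism of test-function spaces. In their Lizorkin setting this gives distributions modulo polynomials, and representatives are chosen under further hypotheses on a kernel.
- For $X=L_2$, Unser [4] characterizes the operators that have a native Hilbert space in which test functions are dense. He shows that its null space must be the *attainable* one, which can be smaller than the kernel of $L$. The question of when such completions are spaces of distributions goes back to [5, 6].

**The new proof.** We regard the coordinate map of the predual as a bounded operator on a weighted $L_1$ space and transpose it. This gives the native space directly as a space of functions, and the embeddings follow. The whole proof is Section 3. Beyond elementary facts about duals, completions and Schwartz functions, it uses only the Banach–Steinhaus and Hahn–Banach theorems. Its starting identity (1) appears in [1, Proposition 4] and is reproved here. Transport by transposition is also the idea of [3]. No result of [1]–[6] is used.

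**A necessary correction.** Two assertions of [1] are false under its stated hypotheses:

- $X_L$ is the direct sum $L^*X\oplus N_\phi$ *inside* $\mathcal S'$;
- $\mathcal S$ is dense in $X_L'$ when $X$ is reflexive.

Theorem 1 proves all the other assertions of the two theorems under the original hypotheses, and proves these two in every case in which they are true. Section 4 gives the counterexample. Theorem 2 shows how to recover both in the remaining cases, by a Banach-space counterpart of the attainable null space of [4].

## 2. Setting and statement

Scalars are real. Write $\mathcal S=\mathcal S(\mathbb R^d)$, and give $\mathcal S'$ either its weak* or its strong topology. The symbol $\hookrightarrow$ denotes a continuous injection, and $|\cdot|$ is the Euclidean norm. For a fixed $\alpha\in\mathbb R$, put
$$
Y=L_1\big(\mathbb R^d,(1+|x|)^\alpha dx\big),\qquad
Y'=\{f:(1+|x|)^{-\alpha}f\in L_\infty\},
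$$
paired by $\langle f,g\rangle=\int fg$. These are the spaces $L_{1,-\alpha}$ and $L_{\infty,\alpha}$ of [1]. Both contain $\mathcal S$ and are contained in $\mathcal S'$, continuously. Moreover, $\mathcal S$ is dense in $Y$ and in $\mathcal S'$.

The hypotheses are those of [1, Definitions 1–4].

**(H1)** $X$ is a Banach space, $\mathcal S\hookrightarrow X\hookrightarrow\mathcal S'$, and $\mathcal S$ is dense in $X$. Thus restriction to $\mathcal S$ makes $X'$ a subspace of $\mathcal S'$.

**(H2)** $L$ and its adjoint $L^*$ are continuous from $\mathcal S$ to $Y$. Extend $L$ to a map $Y'\to\mathcal S'$ by $\langle Lf,\psi\rangle=\langle f,L^*\psi\rangle$. The kernel $N_p$ of this map has a finite basis $p_1,\dots,p_N$, and $\phi_1,\dots,\phi_N\in\mathcal S$ satisfy $\langle p_m,\phi_n\rangle=\delta_{mn}$.

Write $N_\phi=\operatorname{span}\{\phi_n\}$, $c\cdot\phi=\sum c_n\phi_n$ and $b\cdot p=\sum b_np_n$. For $g\in Y$ and $f\in Y'$, put
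$$
p(g)=(\langle p_n,g\rangle)_n,\quad \phi(f)=(\langle f,\phi_n\rangle)_n,\quad
Qg=p(g)\cdot\phi,\quad Pf=\phi(f)\cdot p .
$$

**(H3)** There are bounded, mutually adjoint operators $L^{-1},L^{-1*}:Y\to Y'$ with $L^{-1}L=L^{-1*}L^*=I$ on $\mathcal S$. The operator $T=L^{-1*}(I-Q)$ is bounded from $Y$ to $X$.

**(H4)** $L^*$ extends to a continuous injective map $X\to\mathcal S'$.

Let $G=T':X'\to Y'$ be the transpose of $T$. In [1], $T$ and $G$ are written $L_\phi^{-1*}$ and $L_\phi^{-1}$. As there, $X_L$ is the completion of
$$
\mathcal P=L^*\mathcal S+N_\phi\subset Y
\qquad\text{for the norm}\qquad \max\big(\|Tg\|_X,|p(g)|\big).
$$
Step 1 below checks that this is a norm. Finally, put
$$
E=X\times\mathbb R^N,\quad \|(v,c)\|=\max(\|v\|_X,|c|),\qquad
\mathcal N=\{f\in Y':Lf\in X'\}.
$$

**Theorem 1.** *Assume (H1)–(H4).*

**(a) The predual.** *The map $Kg=(Tg,p(g))$ identifies $X_L$ isometrically with $E$ and gives dense embeddings $\mathcal S\hookrightarrow Y\hookrightarrow X_L$. The maps $T,p,Q$ extend uniquely and continuously from $\mathcal P$ to $X_L$, and $L^*:\mathcal S\to\mathcal P$ extends to an isometry $\Lambda:X\to X_L$. One has*
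$$
X_L=\Lambda X\oplus N_\phi,\qquad \ker Q=\ker p=\Lambda X,\qquad \ker T=N_\phi,
$$
$$
T\Lambda=I,\qquad \Lambda T=I-Q .
$$

**(b) The native space.** *Restriction of functionals to $Y$ gives*
$$
X_L'=\mathcal N=GX'\oplus N_p,\qquad \|f\|_{X_L'}=\|Lf\|_{X'}+|\phi(f)| .
$$
*The operator $G:X'\to X_L'$ is the adjoint of $T:X_L\to X$. The operator $L:X_L'\to X'$ has kernel $N_p$, and*
$$
LG=I,\qquad GL=I-P .
$$
*The space $GX'$ is isometrically the dual of $\Lambda X$, and its annihilator in $X_L$ is $N_\phi$. Moreover,*
$$
\mathcal S\hookrightarrow X_L'\hookrightarrow Y'\hookrightarrow\mathcal S',
$$
*so all these spaces are dense in $\mathcal S'$. If $X$ is reflexive, so is $X_L'$.*

**(c) The predual as a space of distributions.** *The inclusion $Y\subset\mathcal S'$ extends uniquely to a continuous map $J:X_L\to\mathcal S'$. It has dense range and is given by $J(v,c)=L^*v+c\cdot\phi$. The following are equivalent:*

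1. *the sum $L^*X+N_\phi$ is direct in $\mathcal S'$, that is,*
$$
L^*X\cap N_\phi=\{0\}; \tag{D}
$$
2. *$J$ is injective, so that $X_L=L^*X\oplus N_\phi\hookrightarrow\mathcal S'$ with $\Lambda=L^*$;*
3. *$\mathcal S$ is weak\* dense in $X_L'$.*

*If $X$ is reflexive, they are also equivalent to the norm density of $\mathcal S$ in $X_L'$.*

When (D) holds, this contains every assertion of [1, Theorems 3 and 4]. Conversely, [1, Theorem 3] asserts condition 2, so it cannot hold without (D).

## 3. Proof of Theorem 1

**Step 1: the identity.** Let $g=L^*\psi+c\cdot\phi$ with $\psi\in\mathcal S$ and $c\in\mathbb R^N$. Since $\langle p_n,L^*\psi\rangle=\langle Lp_n,\psi\rangle=0$, we have $p(g)=c$. Hence $(I-Q)g=L^*\psi$ and $Tg=\psi$. The bounded operator $K:Y\to E$ therefore satisfies
$$
K(L^*\psi+c\cdot\phi)=(\psi,c). \tag{1}
$$

So $K$ maps $\mathcal P$ bijectively onto the dense subspace $\mathcal S\times\mathbb R^N$ of $E$. The proposed norm on $\mathcal P$ is $\|Kg\|$. It is therefore a norm, and the completion is $E$. By (1), the continuous extensions are
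$$
\Lambda v=(v,0),\qquad T(v,c)=v,\qquad p(v,c)=c,\qquad Q(v,c)=(0,c),
$$
and $N_\phi$ becomes $\{0\}\times\mathbb R^N$. This proves (a), except for the injectivity of $K$ on all of $Y$, which comes in Step 3.

**Step 2: its transpose.** The dual of $E$ is $E'=X'\times\mathbb R^N$ with norm $\|w\|_{X'}+|b|$. Restriction to $Y$ is the bounded map
$$
K':E'\to Y',\qquad K'(w,b)=Gw+b\cdot p .
$$
Define $M:\mathcal N\to E'$ by $Mf=(Lf,\phi(f))$. If $f=K'(w,b)$, then pairing (1) with $(w,b)$ gives
$$
\langle Lf,\psi\rangle+\phi(f)\cdot c=\langle w,\psi\rangle+b\cdot c
\qquad(\psi\in\mathcal S,\ c\in\mathbb R^N).
$$
Thus $f\in\mathcal N$ and $MK'=I$. Also, $M$ is injective, because $Lf=0$ implies $f=\phi(f)\cdot p$ by (H2). Hence
$$
K':E'\to\mathcal N\ \text{ is a bijection with inverse }M. \tag{2}
$$

This gives $X_L'=\mathcal N=GX'\oplus N_p\hookrightarrow Y'$, with norm $\|Mf\|_{E'}$. In the coordinates $(w,b)$,
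$$
Gw=(w,0),\qquad L(w,b)=w,\qquad P(w,b)=(0,b).
$$
These are the transposes of $T$, $\Lambda$ and $Q$ in Step 1, and they give the identities, kernel, dual and annihilator stated in (b). If $X$ is reflexive, so is $X'\times\mathbb R^N$. This proves (b), except for $\mathcal S\hookrightarrow X_L'$.

**Step 3: test functions.** Define $J(v,c)=L^*v+c\cdot\phi$. By (H4), $J:E\to\mathcal S'$ is continuous, so the family $\{Je:\|e\|\le1\}$ is pointwise bounded on the Fréchet space $\mathcal S$. By Banach–Steinhaus, there is a continuous seminorm $q$ on $\mathcal S$ with
$$
|\langle Je,\psi\rangle|\le q(\psi)\,\|e\| .
$$
For fixed $\psi$, the functional $e\mapsto\langle Je,\psi\rangle$ thus belongs to $E'$. At $(v,c)\in\mathcal S\times\mathbb R^N$ its value is $\langle L\psi,v\rangle+\phi(\psi)\cdot c$. Hence $\psi\in\mathcal N$ and
$$
\langle Je,\psi\rangle=\langle M\psi,e\rangle\quad(e\in E),\qquad \|M\psi\|_{E'}\le q(\psi). \tag{3}
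$$
So $\mathcal S\hookrightarrow X_L'$, which completes (b).

For $g\in Y$, (3) and (2) give
$$
\langle JKg,\psi\rangle=\langle K'M\psi,g\rangle=\langle\psi,g\rangle .
$$
Thus $JKg=g$. So $K$ is injective, which completes (a). Also, $J$ extends the inclusion $Y\subset\mathcal S'$, and hence has dense range. The extension is unique because $KY$ is dense in $E$.

Since $L^*$ is injective on $X$ and the $\phi_n$ are independent, $J$ is injective exactly when (D) holds. By (3), $\ker J$ is the annihilator in $X_L$ of the subspace $\mathcal S\subset X_L'$. By Hahn–Banach, it is zero exactly when $\mathcal S$ is weak* dense. If $X$ is reflexive, then $X_L''=X_L$, so it is zero exactly when $\mathcal S$ is norm dense. This proves (c). ∎

## 4. Condition (D) does not follow from the hypotheses

**Counterexample.** Take
$$
d=5,\qquad \alpha=0,\qquad L=L^*=-\Delta-\Delta^3,\qquad X=L_2(\mathbb R^5).
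$$
The symbol of $L$ is $m(\omega)=|\omega|^2+|\omega|^6$. In dimension five, $1/m\in L_1\cap L_2$. So $\rho=\mathcal F^{-1}(1/m)$ is a real, even function in $C_0\cap L_2$.

Hypothesis (H1) is clear, and $L$ is continuous on $\mathcal S$ and on $\mathcal S'$. A tempered solution of $Lf=0$ has Fourier transform supported at the origin, so it is a polynomial. The kernel of $L$ is therefore zero in $X$, and consists of the constants in $Y'=L_\infty$. This gives (H4) and (H2), with $p_1=1$ and any $\phi_1\in\mathcal S$ of integral one.

Set $L^{-1}g=L^{-1*}g=\rho*g$. By Young's inequality this operator is bounded from $L_1$ to both $L_\infty$ and $L_2$. Also $\rho*L\psi=\psi$ for $\psi\in\mathcal S$. Since $Q$ is bounded on $L_1$, (H3) holds.

All the hypotheses of [1] are thus satisfied. Nevertheless,
$$
\phi_1=L^*(\rho*\phi_1)\in L^*X,
$$
so (D) fails.

The failure can also be seen without Theorem 1. According to [1, Theorem 4], we would have $1\in X_L'\hookrightarrow L_\infty$ with $\mathcal S$ dense in $X_L'$. The constant $1$ would then be a uniform limit of Schwartz functions, which is impossible.

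The same operator satisfies (H1)–(H4) and violates (D) for $X=C_0(\mathbb R^5)$, since $\rho\in C_0$. The gap in [1] is in the proof of its Theorem 3. The sum is shown to be direct in the abstract completion, and part (iv) then infers $X_L\hookrightarrow\mathcal S'$ from the embeddings of the two summands. That inference requires (D).

**Classical splines satisfy (D).** Let $d=1$ and $L=D^k$ with $k\ge1$. Let $X=C_0(\mathbb R)$ or $L_s(\mathbb R)$ with $1\le s<\infty$. Suppose that $L^*v=c\cdot\phi$ with $v\in X$.

Integrating $k$ times from $+\infty$ gives a solution of this equation that decreases rapidly at $+\infty$, together with all its derivatives. It differs from $v$ by a polynomial, which must vanish because $v\in X$. The same argument applies at $-\infty$. Hence $v\in\mathcal S$, and $c=p(L^*v)=0$.

## 5. Recovering every conclusion without (D)

Applying the same orthogonal matrix to $(p_n)$ and $(\phi_n)$ changes neither $P,Q,T$ nor the norms. We may therefore assume that
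$$
L^*X\cap N_\phi=\operatorname{span}\{\phi_{r+1},\dots,\phi_N\},
$$
and write $\phi_n=L^*v_n$ with $v_n\in X$ for $n>r$. Define
$$
T_0g=Tg+\sum_{n>r}\langle p_n,g\rangle v_n,\qquad
\mathcal N_0=\{f\in\mathcal N:\langle f,\phi_n\rangle=\langle Lf,v_n\rangle\ \text{for } n>r\}.
$$
If (D) holds, then $r=N$ and nothing has changed.

**Theorem 2.** *Assume (H1)–(H4). Carry out the construction with $T_0$ and $(p_n,\phi_n)_{n\le r}$ in place of $T$ and $(p_n,\phi_n)_{n\le N}$. Then all conclusions of Theorem 1 hold, with $\mathcal N_0$ in place of $\mathcal N$, and the equivalent conditions in (c) are true. The space $\mathcal N_0$ is the weak\* closure of $\mathcal S$ in $\mathcal N$.*

*Proof.* Mark the new objects with a subscript $0$. Define $\pi:E\to E_0=X\times\mathbb R^r$ by
$$
\pi(v,c)=\Big(v+\sum_{n>r}c_nv_n,\ (c_1,\dots,c_r)\Big).
$$
Then $K_0=\pi K$, so (1) holds for $K_0$. The transpose of $\pi$ is
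$$
\pi'(w,b)=\big(w,\ (b_1,\dots,b_r,\langle w,v_{r+1}\rangle,\dots,\langle w,v_N\rangle)\big).
$$
By (2), $K_0'=K'\pi'$ is a bijection from $E_0'$ onto $\mathcal N_0$ with inverse $M_0$. By (3), for $\psi\in\mathcal S$ and $n>r$,
$$
\langle\psi,\phi_n\rangle=\langle L^*v_n,\psi\rangle=\langle L\psi,v_n\rangle,
$$
so $\mathcal S\subset\mathcal N_0$.

With (1), (2) and this inclusion established, the rest of Section 3 applies unchanged. Condition (D) holds for $\phi_1,\dots,\phi_r$ by construction.

Finally, $\mathcal N_0$ is cut out of $\mathcal N$ by weak* continuous functionals, so it is weak* closed. The space $\mathcal S$ is weak* dense in $E_0'$ and $\pi'$ is weak* continuous, so the weak* closure of $\mathcal S$ in $\mathcal N$ is $\mathcal N_0$. ∎

In the counterexample, $r=0$, $T_0g=\rho*g$ and $\mathcal N_0=\rho*L_2$. The correction removes the constants from the native space.

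## 6. Change of biorthogonal system

The equivalence of norms in [1, Theorem 5] follows in the same coordinates.

**Corollary 3.** *Assume (H1)–(H4). Let $\tilde\phi_1,\dots,\tilde\phi_N\in X_L$ be biorthogonal to a basis $\tilde p_1,\dots,\tilde p_N$ of $N_p$. Put $\tilde Te=T(e-\tilde p(e)\cdot\tilde\phi)$ for $e\in X_L$. Then*
$$
\max\big(\|\tilde Te\|_X,|\tilde p(e)|\big)
\qquad\text{and}\qquad
\|Lf\|_{X'}+|\tilde\phi(f)|
$$
*are equivalent norms on $X_L$ and $X_L'$ respectively, and the second is dual to the first.*

*Proof.* Define the bounded map $A:E\to X_L$ by $A(v,c)=\Lambda v+c\cdot\tilde\phi$. Then $\tilde p(A(v,c))=c$ and $\tilde TA(v,c)=v$.

For any $e\in X_L$, the element $e-\tilde p(e)\cdot\tilde\phi$ is annihilated by $N_p$. It therefore lies in $\Lambda X$ and equals $\Lambda\tilde Te$. So $A$ has the bounded inverse $e\mapsto(\tilde Te,\tilde p(e))$.

Since $A'f=(Lf,\tilde\phi(f))$, the two displayed norms are $\|A^{-1}e\|_E$ and $\|A'f\|_{E'}$. ∎
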